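\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Pe}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\vp}{\varphi}
\newcommand{\Sing}{\mathrm{Sing}\,}
\newcommand{\sect}[1]{\vspace{1cm}\begin{center}{\bf #1}\end{center}}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1} {\it #2}\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\begin{center}
{\Large\bf Discriminant curves and branch curves\\[1ex]
of abelian surfaces of arbitrary type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\sect{Introduction}

Let $(A,L)$ be a complex polarized abelian surface of type $(d_1,d_2)$ with $d=d_1d_2\ge 3$, and assume that $|L|$ has no fixed component. A general net $\Pe_2\subset |L|$ determines two plane curves of degree $6d$. One is the discriminant curve $V\subset\Pe_2$, which parametrizes the singular members. The other is the branch curve $B$ of the $2d:1$ covering $\vp:A\to\Pe_2^*$. For a general surface of type $(1,3)$, Lange and Sernesi [LS, Theorem 5.6] proved that $V$ and $B$ are irreducible with 72 cusps and 36 nodes, where pairs of nodes might merge into tacnodes. Catanese and Sernesi [CS] excluded the tacnodes.

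We extend this theorem to all types, and for $d\ge4$ we determine exactly the surfaces for which it holds. The answer depends only on
$$
c(L)=\min\{D_1\cdot D_2\mid D_1,D_2 \mbox{ nonzero effective},\ D_1+D_2\equiv L\},
$$
where $\equiv$ is numerical equivalence and $\min\emptyset=\infty$. Our main result, Theorem 6.1, says the following for {\it every} $(A,L)$ as above with $d\ge4$.
\begin{itemize}
\item If $c(L)\ge4$, then $V$ and $B$ are irreducible and dual to each other. Each has $24d$ cusps, $6d(3d-7)$ nodes and no other singularity.
\item If $c(L)=3$, the same holds, except that $V$ has an explicit positive number of ordinary triple points, each replacing three nodes.
\item If $c(L)=2$, neither curve is reduced.
\end{itemize}
The condition $c(L)\ge4$ fails only if $A$ contains an elliptic curve of degree $\le3$, or if $d\le5$ and $L$ is a sum of two principal polarizations. In particular, for general surfaces the only exceptional type is $(2,2)$. The bound $d\ge4$ in the criterion is optimal.

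We also show that for $d\ge4$ and $c(L)\ge4$ the symmetry between $V$ and $B$ is only numerical: no homeomorphism of the plane carries one to the other. So in every degree $6d\ge24$ there is a Zariski pair consisting of a curve and its own dual.

Parts of this picture were known. Ciliberto and Flamini [CF] proved that the branch curve of a general projection of a smooth surface is irreducible with only nodes and cusps. This covers $B$ when $L$ is very ample, but not when $d=4$. For sufficiently ample $L$ the singularities of $V$ can be found by separation of jets, and their numbers are given by universal formulas (see [KP]). The new points are the exact criterion, the small degrees, the triple points and the topological statement. The main idea is that translations of $A$ allow one to compare $|L|$ with the canonical system of any of its members along the singular scheme of that member. This replaces the degeneration used in [LS] and [CS].

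Section 1 contains this comparison. In section 2 we list the singular curves which occur in a general net. Sections 3 and 4 treat $V$ and $B$. Section 5 returns to type $(1,3)$, and the main theorems are proved in section 6.

\sect{\S 1. Generalities on singular curves in \boldmath$|L|$}

We write $H=H^0(A,L)$, so $\dim H=d$, and $\vp_L:A\to\Pe(H^*)$ for the map given by $|L|$. A curve $C\in|L|$ has $\omega_C\cong L|_C$ and arithmetic genus $d+1$. The scheme $\Sing C$ is defined by a local equation of $C$ and its partial derivatives. Nodes and cusps are singularities of type $A_1$ and $A_2$. The degree of an elliptic curve $E\subset A$ is $L\cdot E$. Recall that a class $D$ with $D\cdot L>0$ is ample if $D^2>0$, and is a positive multiple of the class of an elliptic curve if $D^2=0$.

We use the following known results.

\begin{itemize}
\item[(A)] One has $c(L)=1$ exactly when $(A,L)$ is a polarized product of elliptic curves with a factor of degree 1. For $d\ge2$ this means that $|L|$ has a fixed component. For any ample $L$ with $c(L)\ge2$ the general member of $|L|$ is smooth and connected, and $|L|$ is base point free if $d\ge3$ ([CAV, \S10.1]).
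\item[(B)] If $d\ge5$ and $A$ has no elliptic curve of degree $\le2$, then $L$ is very ample ([R]).
\item[(C)] If a curve $C$ on a smooth surface, possibly nonreduced, is numerically 3-connected, then either $\omega_C$ is very ample or $C$ is a finite flat double cover of $\Pe_1$ ([CFHR, Theorem 3.6]).
\item[(D)] In a homogeneous variety, a general translate of a smooth subvariety is transversal to finitely many given smooth locally closed subvarieties ([K]).
\item[(E)] Let $C=\{s=0\}\in|L|$ be reduced. The map from the germ $(|L|,[C])$ to the product of the semiuniversal deformation spaces of the singularities of $C$ has as differential the restriction $H/\langle s\rangle\to H^0(L|_{\Sing C})$. Let $T\subset|L|$ be a smooth locally closed subvariety through $[C]$. If all curves of $T$ have the same singularities, of types $A_k$, then the tangent vectors of $T$ at $[C]$ vanish on $\Sing C$. If the curves of $T$ are integral of constant geometric genus and $[C]$ is general in $T$, then these tangent vectors lie in the conductor ideal, which contains the ideal of $\Sing C$ ([DH], [DS]).
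\end{itemize}

\stat{Lemma 1.1.}{Let $C\in|L|$ and let $Z\subset\Sing C$ be a finite subscheme. Then $H$ and $H^0(C,\omega_C)$ have the same image in $H^0(L|_Z)$.}

\pf Let $s$ be an equation of $C$, and consider the exact sequence
$$
H\to H^0(C,L|_C)\to H^1(\co_A).
$$
An invariant vector field $\partial$ on $A$ gives a section $\partial s$ of $L|_C$, which vanishes on $Z$. The map sending $\partial$ to the image of $\partial s$ in $H^1(\co_A)$ is, up to sign, the differential of the isogeny $x\mapsto t_x^*L\otimes L^{-1}$. It is therefore bijective. So $H^0(C,L|_C)$ is spanned by $H$ and the sections $\partial s$. \epf

A space of sections of $L$ {\it separates} $Z$ if it maps onto $H^0(L|_Z)$.

\stat{Proposition 1.2.}{If $c(L)\ge3$, then for every $C\in|L|$ the space $H$ separates every subscheme $Z\subset\Sing C$ of length $2$.}

\pf Otherwise $H^0(\omega_C)$ does not separate $Z$, by Lemma 1.1. By (C) there is a flat double cover $\psi:C\to\Pe_1$. Since $\omega_C\cong\psi^*\co(d)$, the scheme $Z$ lies in a fibre of $\psi$. Locally $C$ is given by $y^2=f(x)$ and $\psi=x$. But then $\Sing C$ lies in $\{y=0\}$, which meets each fibre in length at most 1. This is a contradiction. \epf

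\sect{\S 2. Singular curves in codimension two}

We begin with the integral curves. The dimension count follows the method of [DS], and the rigidity of hyperelliptic curves used at the end is due to Pirola [P]. Call an integral curve {\it exceptional} if its only singularity is a tacnode $A_3$ and the two points $p,q$ over it on the normalization satisfy $h^0(p+q)=2$.

\stat{Proposition 2.1.}{Consider the integral singular curves in $|L|$ other than those with exactly one node, exactly two nodes, or exactly one cusp as their singularities. If $d\ge4$, they form a set of codimension $\ge3$. If $d=3$, they are all exceptional.}

\pf Let $\widetilde C$ be the normalization of such a curve $C$, of genus $g=d+1-\delta$. We have $g\ge2$ because $C$ generates $A$. The sections of $\omega_C$ in the conductor ideal are the holomorphic differentials on $\widetilde C$. So the conductor imposes $\delta$ conditions on $H^0(\omega_C)$, and by Lemma 1.1 also on $H$. By (E), the curves with $\delta\ge3$ have codimension $\ge3$.

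The remaining curves have $\delta=2$ and singularities $A_1+A_2$, $2A_2$, $A_4$ or $A_3$. Let $T$ be a smooth irreducible locally closed family of curves of one of these kinds. By (E) and Lemma 1.1, $T$ has codimension $\ge3$ as soon as $\Sing C$ imposes at least 3 conditions on $H^0(\omega_C)$ for some $[C]\in T$.

In the first three cases $C$ has a point $y^2=x^{2k+1}$. Let $p\in\widetilde C$ lie over it, with local parameter $z$. The conductor is $z^{2k}\co_{\widetilde C}$, and the ideal $(y,x^{2k})$ of $\Sing C$ lies in $z^{2k+1}\co_{\widetilde C}$. So a section of $\omega_C$ vanishing on $\Sing C$ belongs to $H^0(\omega_{\widetilde C}(-p))$. This space has dimension $g-1=(d+1)-3$, as required.

Now let $C$ have a tacnode $y^2=x^4$, with $p,q\in\widetilde C$ over it. The conductor is $x^2\co_{\widetilde C}$. The ideal of $\Sing C$ is spanned by $x^3\co_{\widetilde C}$ and by $y$, which equals $\pm x^2$ on the two branches. Suppose that $\Sing C$ imposes only 2 conditions. Then every holomorphic differential on $\widetilde C$ lies in this ideal, so it vanishes at $p$ if and only if it vanishes at $q$. By Riemann--Roch, $C$ is exceptional. This settles the case $d=3$.

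Finally, only countably many curves in $|L|$ have hyperelliptic normalization. Indeed, translate such a curve so that a Weierstrass point maps to $0$. The hyperelliptic involution is then induced by $-1$, so the curve has rational image in $A/\pm1$. This surface is not uniruled, so it contains only countably many rational curves. Moreover only finitely many translates of a given curve lie in $|L|$. Hence $T$ either contains a curve which is not exceptional, or is a point. For $d\ge4$ it has codimension $\ge3$ in both cases. \epf

We turn to the curves which are not integral. Call a decomposition $L\equiv D_1+D_2$ {\it simple} if each $D_i$ is ample or an elliptic curve. There are finitely many up to numerical equivalence. Put
$$
\Sigma(D_1,D_2)=\{C_1+C_2\in|L| \mid C_i \mbox{ effective},\ C_i\equiv D_i\}.
$$

\stat{Lemma 2.2.}{Every curve of $|L|$ which is not integral lies in $\Sigma(D_1,D_2)$ for a simple decomposition, and every decomposition with $D_1\cdot D_2=c(L)$ is simple. For a simple decomposition, $\Sigma(D_1,D_2)$ is closed and nonempty, of pure codimension $D_1\cdot D_2-1$. The general member of each of its components is a translate of $C_1+C_2$, where $(C_1,C_2)$ is a general pair of effective divisors in the two classes.}

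\pf Write $C=C_1+C_2$ with $C_1$ integral. If this is not simple, then $C_2$ is a sum of $k\ge2$ translates of an elliptic curve. If $E$ is one of them, then $C=E+(C-E)$ is simple. If $D_1\equiv kE$ with $k\ge2$, then $E\cdot(L-E)=D_1\cdot D_2/k$, so $D_1\cdot D_2$ is not minimal.

For a simple decomposition put $\chi_i=D_i^2/2$, so that $d=\chi_1+\chi_2+D_1\cdot D_2$. The effective divisors in the class of $D_i$ form an irreducible projective variety $\{D_i\}$ of dimension $\chi_i+1$. The sum map from $\{D_1\}\times\{D_2\}$ to the component of $\mathrm{Pic}(A)$ containing $L$ commutes with translations, and these act transitively on the target. So the fibre $F$ over $L$ has pure dimension $\chi_1+\chi_2$, and $A\times F\to\{D_1\}\times\{D_2\}$ is a finite \'etale covering. Since $F\to|L|$ is finite with image $\Sigma(D_1,D_2)$, the lemma follows. \epf

\stat{Proposition 2.3.}{Let $d\ge4$ and $c(L)\ge2$.

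{\rm(a)} $c(L)=2$ if and only if $A$ contains an elliptic curve of degree $2$ or $L$ is of type $(2,2)$.

{\rm(b)} Suppose $c(L)\ge3$. The decompositions with $D_1\cdot D_2=3$ are the pairs $(E,L-E)$ with $E$ an elliptic curve of degree $3$ and, if $d=5$, the pairs of principal polarizations with sum $L$. The variety $\Sigma=\Sigma(D_1,D_2)$ is irreducible, of degree $d$ in the first case and $10$ in the second. Its general member consists of two smooth connected curves meeting transversally in three points.}

\pf If $E$ is an elliptic curve of degree $\le3$, then $L-E$ is ample and $E\cdot(L-E)=L\cdot E$. If $D_1,D_2$ are both ample, the Hodge index theorem gives $4\chi_1\chi_2\le(D_1\cdot D_2)^2$. For $D_1\cdot D_2=2$ it follows that $D_1\equiv D_2$ is principal. This proves (a).

For $D_1\cdot D_2=3$ we get $(\chi_1,\chi_2)=(1,1)$ or $(1,2)$, up to order. In the latter case $D_2-D_1$ has square $0$ and degree $2$, which contradicts $c(L)\ge3$. This gives the list in (b).

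Suppose that $D_2$ is ample and $D_2\equiv F+F'$ with $F,F'$ effective and $F\cdot F'=1$. As $D_1\cdot D_2=3$, we may assume $D_1\cdot F\le1$. Then $F\cdot(L-F)\le2$, a contradiction. So by (A) the general member of $\{D_2\}$ is smooth and connected, and likewise for $\{D_1\}$. The last assertion now follows from Lemma 2.2 and (D).

It remains to find the degrees. In the first case let $\alpha:A\to A/E$ be the quotient, with fibres $E_a$. The bundle $\alpha_*L$ has rank 3 and degree $\chi(L)=d$. It is generated by $H$, because $H^1(L(-E_a))=0$. The kernel of $H\otimes\co\to\alpha_*L$ thus has degree $-d$ and fibres $H^0(L(-E_a))$. Its projectivization maps birationally onto $\Sigma$, so $\deg\Sigma=d$.

In the second case write $L=\co(\Theta_1+\Theta_2)$, and let $\lambda_i:A\to\widehat A$ be the isomorphism defined by $\Theta_i$. Send $\xi\in\widehat A$ to the sum of the effective divisors of $\co(\Theta_1)\otimes\xi$ and $\co(\Theta_2)\otimes\xi^{-1}$. This maps $\widehat A$ birationally onto $\Sigma$, since $\Theta_1\not\equiv\Theta_2$. The hyperplane of curves through $0$ pulls back to the sum of the divisors $\lambda_1(\Theta_1)$ and $(-\lambda_2)(\Theta_2)$. These are principal polarizations with isomorphisms $\lambda_1^{-1}$ and $\lambda_2^{-1}$. Taking traces on tangent spaces, their intersection number is
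$$
\mathrm{tr}(\lambda_1\lambda_2^{-1})=\mathrm{tr}(\lambda_2^{-1}\lambda_1)=\Theta_1\cdot\Theta_2=3 .
$$
Hence $\deg\Sigma=2+2+6=10$. \epf

Let $e$ be the number of elliptic curves of degree 3 through $0\in A$. For $d=5$ let $r$ be the number of unordered pairs of principal polarizations with sum $L$ in $\mathrm{NS}(A)$, and for $d\ne5$ let $r=0$. We put
$$
\tau=de+10r .
$$
For $d\ge4$ and $c(L)\ge3$ we have $\tau>0$ if and only if $c(L)=3$.

\sect{\S 3. The discriminant curve}

Let $W\subset H$ be a subspace of dimension 3 without base points. Put $\Pe_2=\Pe(W)$ and let $\vp:A\to\Pe_2^*$ be the associated finite map. Its ramification divisor $R$ belongs to $|3L|$, and $B=\vp_*R$.

We use the incidence curve of [LS, \S3]. Let $\pi_1,\pi_2$ be the projections of $A\times\Pe_2$, and let $J_1(L)$ be the bundle of 1-jets. The universal member of the net gives a section of $\mathcal E=\pi_1^*J_1(L)\otimes\pi_2^*\co(1)$. Its zero scheme $\Gamma$ has fibre $\Sing C$ over $[C]$, and $V$ is the cycle $\pi_{2*}\Gamma$. We write $\co_\Gamma(1)$ for the restriction of $\pi_2^*\co(1)$. All of the next lemma except the last assertion is essentially in [LS].

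\stat{Lemma 3.1.}{$\Gamma$ is a connected curve of arithmetic genus $9d+1$, on which $\pi_1^*L$ and $\co_\Gamma(1)$ have degree $6d$. Moreover $h^0(\co_\Gamma(1))=3$.}

\pf The fibre of $\Gamma$ over $x\in A$ is empty, a point or a line, according as $d\vp_x$ has rank 2, 1 or 0. Rank 0 occurs at finitely many points at most, since $\vp$ is finite. So $\Gamma$ is a local complete intersection curve. It is connected because the ample divisor $R$ is connected.

The bundle $J_1(L)$ has a filtration with three quotients $L$. Let $l$ and $h$ be the classes of $\pi_1^*L$ and $\pi_2^*\co(1)$. Then $[\Gamma]=(l+h)^3$ and $l^2h^2=2d$, so $l\cdot\Gamma=h\cdot\Gamma=6d$. Adjunction gives $\deg\omega_\Gamma=3l\cdot\Gamma=18d$.

Twist the Koszul resolution of the ideal $\mathcal I_\Gamma$ by $\pi_2^*\co(1)$. Its terms become
$$
\textstyle\bigwedge^3J_1(L)^*\boxtimes\co(-2),\qquad \bigwedge^2J_1(L)^*\boxtimes\co(-1),\qquad J_1(L)^*\boxtimes\co .
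$$
The first two have no cohomology. The third has no $H^0$ and no $H^1$, because the same is true of $L^{-1}$. Hence $H^0(\mathcal I_\Gamma(1))=H^1(\mathcal I_\Gamma(1))=0$, and $h^0(\co_\Gamma(1))=3$. \epf

\stat{Proposition 3.2.}{Assume either that $d\ge4$ and $c(L)\ge3$, or that $d=3$, $c(L)\ge4$ and $|L|$ contains no exceptional curve. Then for a general net:

{\rm(a)} $V$ is reduced and irreducible, with normalization $\Gamma$. Its singularities are nodes, cusps and $\tau$ ordinary triple points.

{\rm(b)} $R$ is smooth, and $\pi_1:\Gamma\to R$ is an isomorphism.

{\rm(c)} $B$ is reduced and irreducible, and is the dual curve of $V$.

{\rm(d)} For each of $V$ and $B$, the $\delta$-invariants of the singular points add up to $18d(d-1)$, and $\sum(k-1)=24d$, where $k$ runs over the multiplicities of all branches.}

\pf (a) By \S2 and (D), a singular member $C$ of the net has one node, two nodes or one cusp, or else is one of exactly $\tau$ reducible curves with three nodes. Divide the curves of these four kinds in $|L|$ into finitely many smooth strata with constant singularities. The net is transversal to the strata, and by (E) their tangent vectors vanish on $\Sing C$. So $W$ and $H$ have the same image in $H^0(L|_{\Sing C})$. By Proposition 1.2, $W$ separates every subscheme of $\Sing C$ of length 2.

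Near a node of $C$ the universal curve has an equation $xy=a$, where $a$ is a function on $\Pe_2$. We have $da\neq0$, since $W$ has no base point. Thus $\Gamma$ is smooth there and maps isomorphically to the smooth branch $a=0$ of $V$. The tangent line of this branch is the pencil of curves through the node. Different nodes of $C$ are separated by $W$, so they give different tangent lines. Hence $V$ has a smooth point, a node or an ordinary triple point at $[C]$, according as $C$ has one, two or three nodes.

If $C$ has a cusp, the net induces its semiuniversal deformation $y^2=x^3+ax+b$. Then $\Gamma$ is smooth and maps bijectively to the cusp $4a^3+27b^2=0$.

So $\Gamma$ is smooth and $\pi_2$ is generically injective. Being connected, $\Gamma$ is irreducible.

(b) The fibres of $\Gamma\to R_{\rm red}$ are now single points, so this map is birational. Thus $L\cdot R_{\rm red}=6d=L\cdot R$, and $R$ is reduced. As $p_a(R)=9d+1=g(\Gamma)$, it is smooth.

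(c) For general $(x,[C])\in\Gamma$, the tangent line of $V$ at $[C]$ is the pencil of curves through $x$, which is the point $\vp(x)\in\Pe_2^*$. So $\vp\circ\pi_1$ is the Gauss map of $V$, and by biduality it is birational onto the dual curve.

(d) Both curves have degree $n=6d$, class $6d$ and genus $g=9d+1$. The first sum is $\binom{n-1}2-g$. The second follows from the formula $2n+2g-2-\sum(k-1)$ for the class. \epf

\sect{\S 4. The branch curve}

Assume the hypotheses of Proposition 3.2. Since $R$ is smooth, $d\vp$ vanishes nowhere. Near any $x\in A$ we can therefore write $\vp=(u,f(u,v))$, with $R=\{f_v=0\}$. Let $m_x$ be the local degree, that is, the order of $f(0,v)$. For $y=\vp(x)$, the fibre $Z_y=\vp^{-1}(y)$ and the scheme $Z_y'=Z_y\cap R$ have local rings
$$
\C[v]/(v^{m_x})\qquad\mbox{and}\qquad\C[v]/(v^{m_x-1})
$$
at $x$. Along $R$ we have $df=f_u\,du$, so the branch of $B$ defined by $x\in R$ has multiplicity $m_x-1$.

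\stat{Lemma 4.1.}{Let $d\ge4$ and $c(L)\ge3$. For a general net, $\vp_L$ embeds $Z'_y$ for every $y\in B$.}

\pf For $d\ge5$ this follows from (B). Let $d=4$, so that $\vp_L$ maps to $\Pe_3$ and $\vp$ is its projection from a general point $w$. Let $S_x\subset H_x\subset H$ be the spaces of sections which are singular at $x$, respectively vanish at $x$. Then $\dim H_x=3$ and $\dim S_x=3-\mathrm{rank}\,(d\vp_L)_x$. Proposition 1.2 has two consequences.
\begin{itemize}
\item[(i)] If $x\ne x'$ and $\vp_L(x)=\vp_L(x')$, then $S_x\cap S_{x'}=0$.
\item[(ii)] If $\xi\neq0$ lies in the kernel of $(d\vp_L)_x$, then the map $S_x\to T_x^*A$, $s\mapsto d(\partial_\xi s)_x$, is injective.
\end{itemize}
For (ii), note that the singular scheme of a nonzero section in the kernel would contain the subscheme of length 2 defined by $\xi$, which $H$ does not separate.

In the situation of (ii) it follows that $(d\vp_L)_x$ has rank 1 and that $S_x\to T_x^*A$ is bijective. In suitable coordinates $\vp_L=(u,f_1,f_2)$, where $\partial_vf_1$ and $\partial_vf_2$ have linear parts $u$ and $v$. Call such an $x$ a pinch point. The pinch points are isolated, hence finite in number. Since $(u,f_2)$ has local degree 2, a general net has $m_x=2$ at each of them. Thus $Z'_y$ is reduced at the pinch points, and $\vp_L$ embeds each connected component of $Z'_y$.

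It remains to show that $\vp_L$ is injective on $R$. Let $Y$ be the set of pairs $x\ne x'$ with $\vp_L(x)=\vp_L(x')$. If $x$ is not a pinch point, then $S_x$ defines the tangent plane $\mathbb T_x\subset\Pe_3$, and $x\in R$ if and only if $w\in\mathbb T_x$. If neither point of a pair in $Y$ is a pinch point, then $\mathbb T_x\ne\mathbb T_{x'}$ by (i). In particular the finite map $\vp_L$ is birational onto its image, and $\dim Y\le1$. So the lines $\mathbb T_x\cap\mathbb T_{x'}$ sweep out at most a surface, which does not contain $w$.

By (i) the two points of a pair cannot both be pinch points, because $S_x$ and $S_{x'}$ lie in the 3-dimensional space $H_x=H_{x'}$. There are finitely many pairs in which $x$ alone is a pinch point, and $w$ avoids the corresponding planes $\mathbb T_{x'}$. Hence no pair of $Y$ lies on $R$. \epf

The next proof adapts Mather's argument for generic projections [Ma]. For $d\ge5$ the statement is also a case of [CF, Theorem 1.1].

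\stat{Proposition 4.2.}{Let $d\ge4$ and $c(L)\ge3$. For a general net, the singularities of $B$ are nodes and cusps.}

\pf Let $G$ be the Grassmannian of 2-dimensional subspaces of $H$. Divide the pencils with finite base locus into finitely many smooth strata on which the number of distinct base points is constant. The plane $\Pe_2^*$ is the set of pencils contained in $W$. By (D) it is transversal to all strata.

Let $y\in B$ correspond to $\Lambda\subset W$. The base scheme of $\Lambda$ is $Z=Z_y$, with points $x_1,\dots,x_k$ of lengths $m_1,\dots,m_k$. The base schemes of the nearby pencils form a flat deformation of $Z$. It is induced by a map $\kappa$ from the germ $(G,\Lambda)$ to the base of the semiuniversal deformation of $Z$, which is the product of the families
$$
v^{m_i}+a_{i,2}v^{m_i-2}+\dots+a_{i,m_i}=0 .
$$
The tangent space of this base is the $\co_{Z'_y}$-module
$$
T^1_Z=\mathrm{coker}\,(T_A|_Z\to\Lambda^*\otimes L|_Z),
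$$
and $d\kappa:\Lambda^*\otimes(H/\Lambda)\to T^1_Z$ is given by restriction of sections. Only the central fibre of the semiuniversal family has exactly $k$ points, so $\kappa$ vanishes on the stratum through $\Lambda$. Transversality therefore gives
$$
M:=d\kappa(\Lambda^*\otimes W/\Lambda)=d\kappa(\Lambda^*\otimes H/\Lambda).
$$

Choose $s_0\in W\setminus\Lambda$. It vanishes nowhere on $Z$. Since $M$ is the image of $\Lambda^*\otimes s_0$, it generates $T^1_Z$ as a module. The displayed equality says that $M$ is stable under multiplication by $s/s_0$ for all $s\in H$. By Lemma 4.1 these functions generate the algebra $\co_{Z'_y}$. So $M$ is a submodule, and $M=T^1_Z$.

Thus $\kappa$ restricts to a submersion on $(\Pe_2^*,y)$. In particular $\sum(m_i-1)\le2$. The curve $B$ is the preimage of the discriminant of the semiuniversal family. So it is smooth at $y$, or has a node (two $m_i$ equal to 2), or has a cusp (one $m_i$ equal to 3). \epf

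\sect{\S 5. Abelian surfaces of type \boldmath$(1,3)$}

The following is the result of [LS] and [CS]. We give a proof, because the absence of points of multiplicity $\ge3$ on $B$ does not follow formally from the statement for $V$.

\stat{Proposition 5.1.}{For a general $(A,L)$ of type $(1,3)$ the hypotheses of Proposition {\rm3.2} hold, and $V$ and $B$ have only nodes and cusps.}

\pf For a general surface all members of $|L|$ are integral, so $c(L)=\infty$. Suppose that $C\in|L|$ is exceptional. Then $\widetilde C$ has genus 2, and there is an induced isogeny $f:J(\widetilde C)\to A$, of degree $n$ say. From $f^*C\equiv n\widetilde C$ we get $6n=2n^2$, so $n=3$. The kernel is generated by $p-q$. Hence there is a function $u$ with divisor $3p-3q$, and we can scale it so that the hyperelliptic involution sends $u$ to $u^{-1}$. Then $u+u^{-1}$ is a cubic polynomial in a coordinate $z$ on $\Pe_1$, and $\widetilde C$ has an equation
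$$
y^2=(z^3+az+b)^2-4, \eqno(*)
$$
with $p,q$ at infinity. So $(A,L)$ depends on only two parameters and is not general. Proposition 3.2 now gives the assertion on $V$.

By duality every branch of $B$ is smooth or of the form $(z^k,z^{k+1}+\cdots)$, and two branches at the same point have different tangents. A point $y\in B$ whose branches have multiplicities $k_i$, with sum $k$, therefore has $\delta$-invariant $\binom k2$. Put
$$
n_y=\binom k2-\sum(k_i-1).
$$
This is $0$ at smooth points and cusps, and positive at all other points. By Proposition 3.2(d), $\sum n_y=108-72=36$.

Take $L$ symmetric. The involution $-1$ acts on $\Pe_2^*$ and fixes a line $\ell$ pointwise. The nine translations preserving $L$ move $\ell$ to nine lines, which meet each other in twelve points. We need two facts, and we check both on the special surface $E\times E$ of [LS, \S4].

First, $B$ contains none of the twelve points. This is an open condition, and it holds on the special surface by [LS, Lemma 4.1].

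Secondly, $m_x\le2$ for all $x\in A[2]$. On the special surface $\vp$ is the quotient by a linear action of the symmetric group $S_3$, whose elements of order 3 fix only 3-torsion points ([LS, proof of Proposition 4.2]). So there the inequality holds for all nonzero $x\in A[2]$. The sixteen symmetric bundles $t_x^*L$ correspond to the quadratic forms on $A[2]$ associated with the Weil pairing. The monodromy group $\mathrm{Sp}_4(\mathbb F_2)$ permutes them in two orbits, of lengths 10 and 6. Each orbit thus contains a point with $m_x\le2$ on the special surface, and the fact follows by semicontinuity.

By [BS, Lemma 3.4] the curve $\Theta=\vp^*\ell$ is smooth and $\Theta/\pm1\cong\Pe_1$. So $\vp|_\Theta$ factors through a map $\psi:\Pe_1\to\ell$ of degree 3, whose total ramification is 4. By the second fact, $\psi$ is unramified at the images of the Weierstrass points. Over a simple branch point $y$ of $\psi$ the local degrees of $\vp$ are therefore $(2,2,1,1)$ or $(2,2,2)$, and $n_y=1$ or $3$. Over a total branch point they are $(3,3)$, and $n_y=4$. Hence $\sum_{y\in\ell\cap B}n_y\ge4$, with equality only if all points of $\ell$ with $n_y>0$ are nodes of $B$.

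By the first fact, the nine lines contribute at least 36 to $\sum n_y$. This is the whole sum, so every point with $n_y>0$ is a node. \epf

\stat{Proposition 5.2.}{There are surfaces of type $(1,3)$ with $c(L)=\infty$ for which $V$ has a point of multiplicity $\ge3$.}

\pf Let $\widetilde C$ be a general curve $(*)$, with Jacobian $J$. The point $p-q\in J$ has order 3. The curve $\widetilde C$ maps birationally onto a curve $C$ in $A=J/\langle p-q\rangle$ with $C^2=6$; put $L=\co(C)$. The Gauss map of $\widetilde C\subset J$ is the hyperelliptic map, so the branches of $C$ at $p$ and $q$ are tangent. The fibre $\Sing C$ of $\Gamma$ over $[C]$ thus has length $\ge3$, and $V$ has multiplicity $\ge3$ at $[C]$.

Suppose $c(L)<\infty$. A sum of two ample classes has $d\ge4$, so a simple decomposition of $L$ contains an elliptic curve $E$, of degree $\le3$. The identity component of the kernel of $J\to A/E$ is then an elliptic curve of degree 2 or 3 for the principal polarization of $J$. Having such a curve is a closed condition on principally polarized surfaces, and it fails for a product of two nonisogenous elliptic curves. But near $(a,b)=(0,2)$ the family $(*)$ induces the semiuniversal deformation of the cusp of $y^2=z^3(z^3+4)$, so every elliptic tail occurs in its stable limits. Hence such a product lies in the closure of our family of Jacobians, a contradiction. \epf

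\sect{\S 6. Abelian surfaces of arbitrary type}

We can now prove the main theorem.

\stat{Theorem 6.1.}{Let $(A,L)$ be any polarized abelian surface with $d\ge4$ such that $|L|$ has no fixed component. Let $V$ and $B$ be the discriminant curve and the branch curve of a general net in $|L|$. Exactly one of the following cases occurs.

{\rm(a)} $c(L)\ge4$. Equivalently, $A$ has no elliptic curve of degree $\le3$ and, if $d\le5$, $L$ is not a sum of two principal polarizations. Then $V$ and $B$ are reduced, irreducible and dual to each other, of degree $6d$ and geometric genus $9d+1$. Each is smooth apart from $24d$ cusps and $6d(3d-7)$ nodes, and has $24d$ flexes and $6d(3d-7)$ bitangents.

{\rm(b)} $c(L)=3$. Then $V$ and $B$ are reduced, irreducible and dual to each other, of the same degree and genus as in {\rm(a)}. The curve $B$ is smooth apart from $24d$ cusps and $6d(3d-7)$ nodes. The curve $V$ is smooth apart from $24d$ cusps, $\tau=de+10r>0$ ordinary triple points and $6d(3d-7)-3\tau$ nodes.

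{\rm(c)} $c(L)=2$. Equivalently, $A$ has an elliptic curve of degree $2$ or $L$ is of type $(2,2)$. Then neither $V$ nor $B$ is reduced.}

\pf The equivalences are in Proposition 2.3. In cases (a) and (b) the kinds of singularities are given by Propositions 3.2 and 4.2. By Proposition 3.2(d), each curve has $24d$ cusps, and the $\delta$-invariants of its other singular points add up to
$$
18d(d-1)-24d=6d(3d-7).
$$
An ordinary triple point has $\delta=3$, and the numbers of nodes follow. In (a), the flexes and bitangents of either curve correspond to the cusps and nodes of the other.

Let $c(L)=2$, and take a decomposition with $D_1\cdot D_2=2$. By Lemma 2.2, $\Sigma(D_1,D_2)$ is a hypersurface. A general member $C_1+C_2$ has at least two singular points: either it is nonreduced, or $C_1$ and $C_2$ meet transversally in two points. So $\Sigma(D_1,D_2)$ cuts out on the net a multiple component of $V=\pi_{2*}\Gamma$.

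Moreover $\vp_L\circ\sigma=\vp_L$ for an involution $\sigma$ of $A$. For type $(2,2)$ it is $-1$, after a suitable choice of origin. If $L\cdot E=2$, it is the involution defined by $L$ on the fibres of $A\to A/E$. The fixed locus of $\sigma$ is finite or a disjoint union of elliptic curves, so it does not support the ample divisor $R$. Let $D$ be a component of $R$ which is not fixed pointwise. Either $\sigma(D)$ is a second component with the same image, or $\vp|_D$ has degree $\ge2$. In both cases $\vp(D)$ is a multiple component of $B$. \epf

By Proposition 5.2, the conclusion of (a) can fail for $d=3$ and $c(L)\ge4$. For general surfaces, however, there is a single statement for all degrees.

\stat{Corollary 6.2.}{Let $(A,L)$ be a general abelian surface of type $(d_1,d_2)$ with $d_1d_2\ge3$. The conclusion of Theorem {\rm6.1(a)} holds if and only if $(d_1,d_2)\ne(2,2)$.}

\pf For $d=3$ use Propositions 5.1 and 3.2. For $d\ge4$ and a type other than $(2,2)$, the surfaces with $c(L)\le3$ carry an effective class of bounded degree which is not proportional to $L$. They lie on finitely many Humbert surfaces in the moduli space. \epf

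Two irreducible plane curves form a {\it Zariski pair} if they have the same degree and the same singularities, but no homeomorphism of the plane carries one onto the other.

\stat{Theorem 6.3.}{If $d\ge4$ and $c(L)\ge4$, then $B$ and its dual curve $V$ form a Zariski pair.}

\pf Suppose that $\Phi:\Pe_2^*\to\Pe_2$ is a homeomorphism with $\Phi(B)=V$. Over $\Pe_2\setminus V$ the map $\Phi\circ\vp$ is a connected unramified covering of degree $2d$. By the theorem of Grauert and Remmert it extends to a finite morphism $\psi:X\to\Pe_2$, with $X$ a normal projective surface.

In both $X$ and $A$, the points over $y\in\Pe_2$ correspond to the connected components of the preimage of $U\setminus V$, for small neighbourhoods $U$ of $y$, and these components determine the topology. So $X$ is homeomorphic to $A$ over $\Pe_2$. A normal surface which is a topological manifold is smooth ([Mu]). The cohomology ring of $X$ is that of a real 4-torus, so its Albanese map is an isomorphism on integral cohomology. This map therefore has degree 1 and contracts no curve. Thus $X$ is an abelian surface.

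The bundle $L'=\psi^*\co(1)$ is ample with $L'^2=2d$, so $h^0(L')=d$. Let $R'\in|3L'|$ be the ramification divisor of $\psi$. A general point of $V$ has $2d-1$ preimages in $X$, because a general point of $B$ has $2d-1$ preimages in $A$. Hence $R'$ is reduced and irreducible and maps birationally onto $V$. Its arithmetic genus $9d+1$ equals the geometric genus of $V$. So $R'$ is the normalization $\Gamma$ of $V$, and $L'|_{R'}\cong\co_\Gamma(1)$.

The restriction $H^0(X,L')\to H^0(R',L'|_{R'})$ is injective, since $H^0(X,L'^{-2})=0$. By Lemma 3.1 we get $d\le h^0(\co_\Gamma(1))=3$, a contradiction. \epf

\noindent{\bf Remark.} The proof of Proposition 3.2 identifies the singular points of $V$. For $d\ge4$ and $c(L)\ge3$, a general net contains exactly $24d$ cuspidal curves, $6d(3d-7)-3\tau$ integral curves with two nodes, and $\tau$ reducible curves. All its other singular members have a single node.

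\sect{References}
\begin{itemize}
\item[{[BS]}] P. Bor\'owka, G. K. Sankaran: Hyperelliptic genus 4 curves on abelian surfaces, Proc. AMS 145 (2017); arXiv:1606.09301.
\item[{[CAV]}] H. Lange, Ch. Birkenhake: Complex Abelian Varieties, Grundlehren 302, Springer (1992).
\item[{[CF]}] C. Ciliberto, F. Flamini: On the branch curve of a general projection of a surface to a plane, Trans. AMS 363 (2011), 3457--3471.
\item[{[CFHR]}] F. Catanese, M. Franciosi, K. Hulek, M. Reid: Embeddings of curves and surfaces, Nagoya Math. J. 154 (1999), 185--220.
\item[{[CS]}] F. Catanese, E. Sernesi: The Hesse pencil and polarizations of type $(1,3)$ on Abelian surfaces, arXiv:2212.14877.
\item[{[DH]}] S. Diaz, J. Harris: Ideals associated to deformations of singular plane curves, Trans. AMS 309 (1988), 433--468.
\item[{[DS]}] T. Dedieu, E. Sernesi: Equigeneric and equisingular families of curves on surfaces, Publ. Mat. 61 (2017), 175--212.
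\item[{[K]}] S. Kleiman: The transversality of a general translate, Compositio Math. 28 (1974), 287--297.
\item[{[KP]}] S. Kleiman, R. Piene: Node polynomials for families: results and examples, arXiv:math/0111299.
\item[{[LS]}] H. Lange, E. Sernesi: Severi varieties and branch curves of abelian surfaces of type $(1,3)$, Internat. J. Math. 13 (2002); arXiv:math/0104223.
\item[{[Ma]}] J. Mather: Generic projections, Ann. of Math. 98 (1973), 226--245.
\item[{[Mu]}] D. Mumford: The topology of normal singularities of an algebraic surface and a criterion for simplicity, Publ. Math. IHES 9 (1961), 5--22.
\item[{[P]}] G. P. Pirola: Curves on generic Kummer varieties, Duke Math. J. 59 (1989), 701--708.
\item[{[R]}] I. Reider: Vector bundles of rank 2 and linear systems on algebraic surfaces, Ann. of Math. 127 (1988), 309--316.
\end{itemize}
\end{document}
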